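\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{Statement #1.} \emph{#2}\par\smallskip}
\newcommand{\clm}[2]{\par\smallskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{THE TOPOLOGICAL TYPES OF STABLE SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine which topological spaces occur as von Neumann--Morgenstern stable sets of cooperative games with finitely many players: they are exactly the non-empty compact subsets of Euclidean spaces, other than the two-point set. I first build a simple game whose stable sets realize every countably infinite compact metric space. In particular, countably infinite stable sets exist. I then build, for each dimension $d$, a simple game whose stable sets realize every uncountable compact subset of $\R^d$. Shapley showed that an arbitrary closed set can be \emph{part} of a stable set. Up to homeomorphism, and with a single exception, it can be the \emph{whole} stable set.
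\end{abstract}

\noindent\textbf{Keywords:} stable sets, simple games, constant-sum games, universality.

\noindent\textbf{JEL codes:} C71, D71.

\section{Introduction}\label{sec:intro}

\textsc{A group that divides a prize} by voting can usually overturn any division it agrees on. For this reason, \citet{vnm} took the solution of a cooperative game to be a set of divisions, which they read as a standard of behavior. No division that conforms to the standard is overturned by another that conforms, and every other division is overturned by one that conforms. Such a set is now called a \emph{stable set}. To know what the theory predicts, one needs to know what stable sets can look like.

For instance, three players who vote by majority have a stable set with three points, in which some two of them split the prize evenly. They also have stable sets that are line segments, in which one player receives a fixed amount and the others bargain over the rest. Larger games allow far more. \citet{shapley} found a simple game with $n$ players in which an arbitrary closed subset of a certain $(n-3)$-dimensional convex region is part of a stable set, at a positive distance from the rest of that stable set.

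Shapley's theorem does not prescribe the rest of the stable set, so it leaves open which spaces are \emph{entire} stable sets. Even the possible cardinalities are not settled by it. A stable set is compact, and is therefore finite, countably infinite, or of the cardinality of the continuum. The first and last cases occur in the example above. To my knowledge, no game with finitely many players was known to have a countably infinite stable set.\footnote{I recall this question from the surveys of \citet{lucas71,lucas92}, but I have not traced its first appearance.}

I answer both questions. Theorem~\ref{t:count} gives one simple game whose stable sets realize all countably infinite compact metric spaces. Theorem~\ref{t:uncount} gives, for each $d$, one simple game whose stable sets realize all uncountable compact subsets of $\R^d$. Theorem~\ref{t:class} deduces the classification: a space is homeomorphic to a stable set if and only if it is homeomorphic to a non-empty compact subset of a Euclidean space and does not have exactly two points. Constant-sum simple games already realize all these spaces.

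The closest earlier result is Shapley's, and the present results differ from it in three respects.

First, nothing is left over. When the prescribed space is a convergent sequence, a Cantor set or a circle, the imputations that dominate everything outside the stable set must themselves lie in that sequence, Cantor set or circle.

Second, this makes the problem circular. Each point that is placed in order to dominate a gap creates new gaps around itself. In the countable case, I resolve the circularity by self-similarity. In the uncountable case, I place the dominating points by means of a distance function, an idea that goes back to Shapley's construction. Here, however, the distance is measured to a set that depends on those very points, and the set is obtained as the fixed point of a contraction.

Third, the conclusion is topological. Shapley's closed set appears undistorted and in a game with few players, and his theorem is stronger than mine on both counts. My copies are homeomorphic images, and my games are larger.

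Other work on the irregular behavior of stable sets has mostly concerned existence and uniqueness. \citet{lucas69a} found a game with no stable set, \citet{lucasrabie} found one that also has an empty core, and \citet{lucas69b} found a game whose only stable set is not convex. In non-cooperative theory, \citet{datta}, \citet{levy} and \citet{vigeral} proved universality theorems for sets of Nash equilibria. Those sets are necessarily semi-algebraic, whereas stable sets obey no such restriction.

Section~\ref{sec:env} gives the definitions. Sections~\ref{sec:count} and~\ref{sec:uncount} treat countable and uncountable spaces, and can be read independently of each other. Section~\ref{sec:class} proves the classification, and Section~\ref{sec:con} closes with examples.

\section{Environment}\label{sec:env}

A \emph{game} consists of a finite non-empty player set $N$ and a function $v:2^N\to\R$ with $v(\emptyset)=0$ that is \emph{superadditive}: $v(S\cup T)\geqslant v(S)+v(T)$ for disjoint coalitions $S$ and $T$. It is \emph{constant-sum} if $v(S)+v(N\setminus S)=v(N)$ for all $S$. For $x,y\in\R^N$, write $x(S)=\sum_{i\in S}x_i$, and say that $x$ \emph{exceeds $y$ on $S$} if $x_i>y_i$ for all $i\in S$. The symbol $\cong$ denotes homeomorphism.

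\subsection{Stable sets}

The set of \emph{imputations} is
\[
X=\{x\in\R^N\mid x(N)=v(N)\text{ and }x_i\geqslant v(\{i\})\text{ for all }i\in N\}.
\]
An imputation $x$ \emph{dominates} an imputation $y$ if $x$ exceeds $y$ on some non-empty coalition $S$ with $x(S)\leqslant v(S)$.

\begin{definition}[Stable set]
A set $V\subseteq X$ is \emph{stable} if no point of $V$ dominates a point of $V$ (\emph{internal stability}), and every point of $X\setminus V$ is dominated by a point of $V$ (\emph{external stability}). Formally,
\[
V=\{y\in X\mid\text{no }x\in V\text{ dominates }y\}.
\]
\end{definition}

Let $\St(v)$ be the family of stable sets of $v$. The following restrictions are classical.

\begin{lemma}\label{l:nec}
A stable set is non-empty and compact, and does not have exactly two points.
\end{lemma}

\begin{proof}
The set $X$ is compact, and it is non-empty by superadditivity. Hence $V\neq\emptyset$. The imputations dominated by a given imputation form an open subset of $X$, so $V$ is closed. Suppose that $V=\{x,y\}$ with $x\neq y$. One of these points, say $x$, dominates $(x+y)/2$. Then $x$ dominates $y$ through the same coalition, a contradiction.
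\end{proof}

\subsection{Simple games}

\begin{definition}[Simple game]
A \emph{proper family} on $N$ is a non-empty family $\F$ of pairwise intersecting coalitions, each with at least two members. Given a \emph{prize} $M>0$, the \emph{simple game} generated by $\F$ awards the prize to the coalitions that contain a member of $\F$. Formally,
\[
v(S)=\begin{cases}M&\text{if }F\subseteq S\text{ for some }F\in\F,\\0&\text{otherwise.}\end{cases}
\]
\end{definition}

This game is superadditive, and $X=\{x\in\R_+^N\mid x(N)=M\}$. An imputation dominates another if and only if it exceeds it on some member of $\F$. Changing $M$ only rescales the stable sets, so I choose $M$ as convenient.

The next lemma is the standard passage to a stable set that discriminates against additional players \citep[see][]{gillies,owen}.

\begin{lemma}\label{l:ext}
Let $\F\subseteq\F'$ be proper families on $N\subseteq N'$, and let every member of $\F'\setminus\F$ contain a player outside $N$. Then every stable set for $\F$, padded with zeros, is a stable set for $\F'$.
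\end{lemma}

\begin{proof}
Let $V$ be the padded set. A player who receives zero is not part of any dominating coalition, so $V$ is internally stable. Take an imputation $y\notin V$, and obtain $y'$ by taking everything from the players outside $N$ and dividing it equally within $N$. If $y'\notin V$, some point of $V$ exceeds $y'$, and hence $y$, on a member of $\F$. If $y'\in V$, then $y'\neq y$, so $y'$ exceeds $y$ on all of $N$.
\end{proof}

Both constructions below use a \emph{committee} $C=\{1,2,3,4\}$. A \emph{triple} is a three-member subset of $C$. Every generating coalition will contain a triple, so the generating families will be proper.

\section{Countable stable sets}\label{sec:count}

This section constructs a finite set of imputations that dominates everything except itself and one or two small copies of $X$. Repeating the construction inside these copies gives the following result.

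\begin{theorem}\label{t:count}
There is a simple game $v$ with $1{,}180$ players whose stable sets realize every countably infinite compact metric space. Formally, for every such space $K$,
\[
(\exists V\in\St(v))(V\cong K).
\]
\end{theorem}

\subsection{The game}

Let $m=2^{16}$. A \emph{row} is an integer vector $r\in[1,m-12]^C$ with $r(C)=m$. I also use two vectors with sum $m-1$, which are not rows:
\[
c^1=(m/2,\ m/2-1,\ 0,\ 0),\qquad c^2=(0,\ 0,\ m/2,\ m/2-1).
\]

\begin{lemma}\label{l:round}
Let $i\in T\subseteq C$, and let $y\in\R_+^C$ satisfy $y(T)\leqslant m-4$ and $y_j<m-12$ for all $j\in T$. Then some row $r$ with $r_i=\lfloor y_i\rfloor+1$ exceeds $y$ on $T$.
\end{lemma}

\begin{proof}
Put $\lfloor y_j\rfloor+1$ in each coordinate $j\in T$ and $1$ elsewhere. These entries lie in $[1,m-12]$ and sum to at most $m$. Since $3(m-12)\geqslant m$, the three coordinates other than $i$ can be raised within that range until the sum is $m$.
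\end{proof}

Besides the committee, there are two disjoint \emph{banks} of players, numbered $n=1,2$. A bank has $49$ \emph{digits}. Digit $p$ consists of eight \emph{selectors} $a_{p,0},\dots,a_{p,7}$, each with \emph{nominal payoff} $26$, and four \emph{markers} $b_{p,0},\dots,b_{p,3}$, each with nominal payoff $13$. This makes $4+2\cdot49\cdot12=1{,}180$ players. The prize is
\[
M=m+49\cdot195<5m/4.
\]

A \emph{state} is an element $e\in\{0,\dots,7\}$, and its \emph{color} is $\bar e=e\bmod 4$. An \emph{address} is a vector $\alpha$ of $49$ states. There are fewer than $m^3=2^{48}$ rows. Hence there is a map $\varphi$ from $\{0,1\}^{49}$ onto the set of rows that is unchanged when all bits are flipped. The \emph{label} of $\alpha$ is the row $L(\alpha)=\varphi(\alpha\bmod2)$, which depends only on the colors in $\alpha$.

Fix a bank $n$. Its \emph{special} addresses are the constant vectors $\omega^g=(g,\dots,g)$ with $1\leqslant g\leqslant n$. All its other addresses are \emph{regular}. For every row $r$, the following hold.
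\begin{enumerate}[label=(A\arabic*)]
\item For every digit $p$ and state $e$, some regular address $\alpha$ has $\alpha_p=e$ and label $r$.
\item For every address $\alpha$, some regular address with label $r$ differs from $\alpha$ in color at every digit.
\end{enumerate}
For (A1), choose a bit string in $\varphi^{-1}(r)$ whose $p$-th bit is the parity of $e$, and realize the other bits by states in $\{4,\dots,7\}$. For (A2), note that two colors have each parity, and again use states in $\{4,\dots,7\}$.

Each address $\alpha$ defines a payoff vector $x^\alpha$. The committee receives $L(\alpha)$ if $\alpha$ is regular, and $c^g$ if $\alpha=\omega^g$ is special. In digit $p$, nominal payoffs go to the seven selectors other than $a_{p,\alpha_p}$ and to the marker $b_{p,\bar\alpha_p}$, for a total of $195$. All other players, including those of the other bank, receive zero. Thus $x^\alpha$ has sum $M$ if $\alpha$ is regular and $M-1$ if it is special. Define
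\[
P_n=\{x^\alpha\mid\alpha\text{ is regular}\},\qquad H_n^g=\{y\in X\mid y\geqslant x^{\omega^g}\}\quad(1\leqslant g\leqslant n).
\]
I call the simplices $H_n^g$ the \emph{holes} of bank $n$.

An \emph{edge} is a pair $\{a_{p,e},a_{p,e'}\}$ with $e\neq e'$, or a pair $\{a_{p,e},b_{p,\bar e}\}$. The family $\F$ consists of the following coalitions, for both banks and all triples $T$:
\begin{enumerate}[label=(F\arabic*)]
\item the committee $C$;
\item $T$ together with an edge;
\item $T\cup\{a_{p,\alpha_p},\,b_{p,\bar\alpha'_p}\mid 1\leqslant p\leqslant49\}$, for all addresses $\alpha,\alpha'$ such that $L(\alpha')_i\leqslant x^\alpha_i$ for some $i\in T$.
\end{enumerate}

\subsection{The stable sets}

\begin{proof}[Proof of Theorem~\ref{t:count}]
The first two statements below concern a fixed bank $n$, and the third iterates them.

\stmt{1}{The set $P_n$ and the holes of bank $n$ are pairwise disjoint. If one point of their union dominates another, then both lie in the same hole.}

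\clm{1.1}{No point of $P_n$ dominates a point of $P_n$ or of a hole.}

It suffices to show that, for any regular address $\gamma'$ and any address $\gamma$, the vector $x^{\gamma'}$ does not exceed $x^\gamma$ on a member of $\F$. Coalitions that meet the other bank are ruled out, since $x^{\gamma'}$ pays nothing there. The committee is ruled out, since its payoffs are integers and $x^{\gamma'}(C)\leqslant x^\gamma(C)+1$. Type (F2) is ruled out, since $x^\gamma$ gives at least one end of each edge its nominal payoff.

Suppose that $x^{\gamma'}$ exceeds $x^\gamma$ on the coalition (F3) given by $T$, $\alpha$ and $\alpha'$. Then $x^\gamma$ pays nothing to any $a_{p,\alpha_p}$, so $\gamma=\alpha$. Also, $x^{\gamma'}$ pays every $b_{p,\bar\alpha'_p}$, so $\gamma'$ has the colors of $\alpha'$. Hence $x^{\gamma'}_i=L(\alpha')_i\leqslant x^\gamma_i$ for some $i\in T$, a contradiction.

\clm{1.2}{Each hole is disjoint from the rest of the union, and its points dominate no point of the rest.}

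A point of $H_n^1$ pays members $3$ and $4$ at most $1$ in total. Every point of $P_n$, and every point of $H_n^2$ if $n=2$, pays each of them at least $1$. This gives disjointness. It also rules out domination, because every member of $\F$ contains $3$ or $4$. For $H_2^2$, use members $1$ and $2$.

\stmt{2}{An imputation $y$ that no point of $P_n$ dominates lies in $P_n$ or in a hole of bank $n$.}

Call a player of the bank \emph{served} if $y$ gives that player at least the nominal payoff.

\clm{2.1}{We have $y(C)\leqslant m$, and there is an address $\alpha$ such that the served players are exactly the bank players paid by $x^\alpha$.}

Let $T$ consist of the three worst-paid committee members. They receive at most $3M/4<15m/16$ together and at most $M/2<5m/8$ each. By Lemma~\ref{l:round}, some row $r$ exceeds $y$ on $T$.

Both ends of any given edge are paid in some state. For $\{a_{p,e},a_{p,e'}\}$, take any third state. For $\{a_{p,e},b_{p,\bar e}\}$, take $e+4$ modulo $8$. If neither end were served, (A1) would therefore give a point of $P_n$ with label $r$ that dominates $y$ through (F2). So every edge has a served end.

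In each digit, then, either all eight selectors are served, or exactly one selector $a_{p,e}$ is not and $b_{p,\bar e}$ is. Each digit thus receives at least $195$, and $y(C)\leqslant m$. Moreover, $y(C)\geqslant m-12$. Otherwise, Lemma~\ref{l:round} applied to the whole committee would give a domination through (F1). Hence no digit receives more than $207$. Serving eight selectors, or seven selectors and two markers, costs $208$. The claim follows.

\clm{2.2}{For this address, $y\geqslant x^\alpha$.}

Only the committee remains to be checked. Suppose that $y_i<x^\alpha_i$ for some $i\in C$. Then $y_i<m-12$. Let $T$ now consist of $i$ and the two worst-paid other members. Each of these two receives at most $m/2$, and
\[
y(T)\leqslant y_i+\tfrac23(m-y_i)<m-4.
\]
By Lemma~\ref{l:round}, some row $r$ with $r_i=\lfloor y_i\rfloor+1\leqslant x^\alpha_i$ exceeds $y$ on $T$. By (A2), choose a regular address $\alpha'$ with label $r$ that differs from $\alpha$ in color at every digit. For each $p$, the players $a_{p,\alpha_p}$ and $b_{p,\bar\alpha'_p}$ are paid by $x^{\alpha'}$ and are not served. So $x^{\alpha'}$ dominates $y$ through (F3), a contradiction.

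If $\alpha$ is special, Claim~2.2 puts $y$ in a hole. If $\alpha$ is regular, both vectors have sum $M$, so $y=x^\alpha\in P_n$.

\stmt{3}{Every countably infinite compact metric space $K$ is homeomorphic to a stable set.}

By Baire's theorem, the isolated points of $K$ are dense. Hence every infinite clopen subset of $K$ contains infinitely many of them. Fix an enumeration of the isolated points. Since $K$ is countable and metric, there is also a sequence $U_0,U_1,\dots$ of clopen sets that separates its points.

I define a rooted tree whose nodes $t$ carry infinite clopen sets $K_t$, with $K$ at the root. Let $t$ have depth $k$. Put $n(t)=2$ if $K_t\cap U_k$ and $K_t\setminus U_k$ are both infinite, and $n(t)=1$ otherwise. Let $E_t$ consist of the first $|P_{n(t)}|$ isolated points of $K_t$. If $n(t)=1$, the node has one child $t1$, which carries $K_t\setminus E_t$. If $n(t)=2$, it has children $t1$ and $t2$, which carry the parts of $K_t\setminus E_t$ inside and outside $U_k$.

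Along any infinite branch, the sets $K_t$ have exactly one common point. They have one by compactness. No common point is isolated, since the first remaining isolated point is removed at every step. Two common points would be separated by some $U_k$. As neither is isolated, both parts at depth $k$ would be infinite, and the two points would pass to different children. Thus $K$ is the disjoint union of the sets $E_t$ and of one point for each infinite branch.

The map $\psi_n^g(y)=x^{\omega^g}+y/M$, with $x^{\omega^g}$ taken in bank $n$, sends $X$ onto $H_n^g$. It preserves both domination and non-domination. Let $\Psi_t$ be the identity at the root, and put
\[
\Psi_{tg}=\Psi_t\circ\psi^g_{n(t)},\qquad X_t=\Psi_t(X).
\]
Along an infinite branch, the simplices $X_t$ shrink to a point. Let $V$ consist of these limit points and of all the sets $\Psi_t(P_{n(t)})$.

Map each $E_t$ bijectively onto $\Psi_t(P_{n(t)})$, and map the point of $K$ on each branch to the limit point of that branch. By the disjointness in Statement~1, this is a bijection from $K$ to $V$. It sends the open set $K_t$ into $X_t$, so it is continuous at the branch points. All other points of $K$ are isolated. Since $K$ is compact, $V\cong K$.

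Given two distinct points of $V$, take the deepest node $t$ with both in $X_t$. Their preimages under $\Psi_t$ lie in the union of $P_{n(t)}$ and its holes, but not in the same hole. By Statement~1, neither dominates the other. Given $y\in X\setminus V$, there is a deepest node $t$ with $y\in X_t$, since $y$ is not the limit point of a branch. Then $\Psi_t^{-1}(y)$ lies neither in $P_{n(t)}$ nor in one of its holes. By Statement~2, a point of $\Psi_t(P_{n(t)})$ dominates $y$. Hence $V$ is stable.
\end{proof}

\begin{example}[A convergent sequence]
Taking $n(t)=1$ at every node gives an explicit countably infinite stable set. With $\psi=\psi_1^1$, it is
\[
V=\Big\{\tfrac{M}{M-1}\,x^{\omega^1}\Big\}\cup\bigcup_{k\geqslant0}\psi^k(P_1).
\]
\end{example}

\section{Uncountable stable sets}\label{sec:uncount}

A connected space cannot be split among finitely many addresses, so the discrete selectors must now give way to continuous ones. Apart from the committee, the notation of Section~\ref{sec:count} is not retained.

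\begin{theorem}\label{t:uncount}
For every $d\geqslant1$, there is a simple game $v$ with $12d+O(\log(d+1))$ players whose stable sets realize every uncountable compact subset of $\R^d$. Formally, for every such set $K$,
\[
(\exists V\in\St(v))(V\cong K).
\]
\end{theorem}

The idea is as follows. Each point of $V$ displays its own coordinates in at least one of three \emph{channels}. In a channel that it does not need for this purpose, it may display a small box instead. It can then dominate those incorrect imputations that display a point of the box in that channel. An uncountable compact set has room for all the boxes that are needed.

\subsection{The game}

Let $D=d+1$, and let $h\geqslant2$ be the least integer with $\binom{2h}{h}\geqslant11+8D+8h$. Each channel $k\in\{1,2,3\}$ has $1+2D+2h$ \emph{variables}: a \emph{switch} $s^k$, two vectors $u^k=(u^k_1,\dots,u^k_D)$ and $\ell^k=(\ell^k_1,\dots,\ell^k_D)$, and $2h$ \emph{flags}. Let $\nu=3(1+2D+2h)$ be the total number of variables. Each variable $a$ has two players, $a^+$ and $a^-$, who belong to its channel. With the committee, this makes $12d+12h+22$ players.

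Put $m=4\nu$ and $M=5\nu$, and let $R=\{r\in\R_+^C\mid r(C)=m\}$. A \emph{configuration} consists of a vector $r\in R$ and a value in $[0,1]$ for each variable. I identify it with the imputation that pays $r$ to the committee, $a$ to each player $a^+$, and $1-a$ to each player $a^-$. Let $m_j=m$ for $j\in C$, and $m_j=1$ for every other player $j$.

Each channel $k$ has a list of \emph{tests}, and each test has one or more coalitions called its \emph{bodies}. Write $B^k=\{(u^k_i)^+,(\ell^k_i)^-\mid1\leqslant i\leqslant D\}$.
\begin{itemize}
\item The \emph{range test} has the bodies $\{(u^k_i)^+\}$ and $\{(\ell^k_i)^-\}$, for each $i$.
\item The \emph{equality test} has the bodies $\{(u^k_i)^+,(\ell^k_i)^-\}$ and $\{(u^k_i)^-,(\ell^k_i)^+\}$, for each $i$.
\item The \emph{membership test} has the body $B^k$.
\item For each player $j$ outside channel $k$, including committee members, the \emph{payoff test for $j$} has the body $B^k\cup\{j\}$.
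\end{itemize}
This makes $11+8D+8h$ tests per channel. Assign to each test a different set of $h$ flags of its channel, called its \emph{signature}.

The family $\F$ consists of the following coalitions, for all triples $T$ and channels $k$:
\begin{enumerate}[label=(W\arabic*)]
\item the committee $C$;
\item $T\cup\{a^+,a^-\}$, for each variable $a$;
\item $T\cup\{(s^1)^+,(s^2)^+,(s^3)^+\}$;
\item $T\cup\{(s^k)^-,f^-\}$, for each flag $f$ of channel $k$;
\item $T\cup\{(s^k)^-\}\cup\{f^+\mid f\text{ is in the signature of }J\}\cup B$, for each test $J$ of channel $k$ and each body $B$ of $J$.
\end{enumerate}
The game depends on $d$ only.

\subsection{The stable sets}

I use three standard facts \citep[see][for the first two]{kechris}. An uncountable compact metric space contains a homeomorphic copy of the Cantor set. Every non-empty compact metric space is a continuous image of the Cantor set. A continuous map from a closed subset of $\R^d$ into a compact convex subset of a Euclidean space extends to a continuous map from $\R^d$ into that convex set, by Tietze's theorem and the nearest-point projection.

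Below, distances are in the maximum norm, and $\one=(1,\dots,1)\in\R^D$.

\begin{proof}[Proof of Theorem~\ref{t:uncount}]
After rescaling and translating, assume that $K\subseteq[1/4,3/4]^d$. Let $Q=[1/4,3/4]^D$, and write its points as
\[
q=(\xi,\ 1/4+\tau/2),\qquad \xi\in[1/4,3/4]^d,\quad\tau\in[0,1].
\]
I first define a map $G$ from $Q$ to the configurations, then a copy $\Gamma\subseteq Q$ of $K$. The stable set will be $G(\Gamma)$.

\medskip\noindent\textbf{Jobs.}
Call channel $k$ of a configuration \emph{plain at $q$} if $u^k=\ell^k=q$ and all its flags are zero. Call the configuration \emph{legible at $q$} if its switches sum to $1$ and every channel with a positive switch is plain at $q$.

Let $\Sigma=\{\sigma\in\R^3_+\mid\sigma_1+\sigma_2+\sigma_3=1\}$, and let $\sigma^{-k}\in\Sigma$ have $0$ in coordinate $k$ and $1/2$ elsewhere. Let $E(q,r,\sigma)$ be the configuration with committee vector $r$, switches $\sigma$, and all channels plain at $q$. A \emph{parameter} is a point
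\[
\pi=(r,\sigma,z,\rho,\theta)\in\Pi=R\times\Sigma\times Q\times[0,1/4]\times[0,1].
\]
There are finitely many \emph{jobs} $J$, each with a \emph{target configuration} $A_J(q,\pi)$.

The \emph{basic job} has the target $E(q,r,\sigma)$. For each variable $a$ of a channel $k$, other than its switch, the \emph{supply job for $a$} has the target $E(q,r,\sigma^{-k})$ with $a$ reset to $\theta$.

Each test of a channel $k$ is also a job. Its target is $E(q,r,\sigma^{-k})$ with $u^k$ and $\ell^k$ reset as follows:
\[
\begin{array}{lll}
\text{test}&u^k&\ell^k\\\hline
\text{range}&\tfrac14\one&\tfrac34\one\\[2pt]
\text{equality}&\theta\one&\theta\one\\[2pt]
\text{membership}\quad&z+\tfrac\tau4\one\quad&z-\tfrac\tau4\one\\[2pt]
\text{payoff}&z+\rho\one&z-\rho\one
\end{array}
\]
In the payoff test for $j$, the target is changed further so that $j$ receives $\tau m_j$.
\begin{itemize}
\item If $j\in C$, pay $\tau m$ to $j$ and $(1-\tau)(r_i+r_j/3)$ to each other member $i$. As $r$ varies, this gives every vector in $R$ whose $j$-th coordinate is $\tau m$.
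\item If $j$ belongs to channel $k'\neq k$, let $k''$ be the third channel. Set the variable of $j$ to $\tau$ if $j$ is its plus player, and to $1-\tau$ otherwise. If this variable is $s^{k'}$, put $s^{k''}=1-s^{k'}$. If it is not, put $s^{k'}=0$ and $s^{k''}=1$.
\end{itemize}
Every target is continuous in $(q,\pi)$, is legible at $q$, and has at most one non-zero flag. In the target of a test of channel $k$, the switch and all the flags of channel $k$ are zero.

\medskip\noindent\textbf{The map $G$.}
Choose pairwise disjoint Cantor sets $Z_J\subseteq K$, one for each job. Choose continuous maps
\[
\pi_J=(r_J,\sigma_J,z_J,\rho_J,\theta_J):\R^d\to\Pi\qquad\text{with }\pi_J(Z_J)=\Pi.
\]
Choose continuous functions $\lambda_J:\R^d\to[0,3]$ with pairwise disjoint supports and with $\lambda_J=3$ on $Z_J$. For $e=1,2,3$, put $\lambda_{J,e}=\min\{1,\max\{0,\lambda_J-e+1\}\}$.

For a configuration $A$, let $A'$ be its vector of switches, and let $A''$ list its committee vector and its other variables. Let $\chi_J$ be the indicator vector of the signature of $J$ if $J$ is a test, and zero otherwise. Fix $r^\circ\in R$ and $\sigma^\circ\in\Sigma$. With $O=E(q,r^\circ,\sigma^\circ)$ and $A_J=A_J(q,\pi_J(\xi))$, define
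\begin{align*}
G(q)'&=O'+\sum_J\lambda_{J,1}(\xi)\,(A_J'-O'),\\
G(q)''&=O''+\sum_J\lambda_{J,2}(\xi)\,(A_J''-O'')+\sum_J\lambda_{J,3}(\xi)\,\chi_J.
\end{align*}
At most one job contributes at any $\xi$. As $\lambda_J$ rises, the switches move to their target first, the other coordinates move next, and the signature is raised last. The map $G$ is continuous, takes configurations as values, and has two further properties.
\begin{enumerate}[label=(G\arabic*)]
\item $G(q)$ is legible at $q$.
\item If every flag in the signature of a test $J$ is positive in $G(q)$, then $\lambda_J(\xi)>2$. Hence $G(q)$ agrees with $A_J(q,\pi_J(\xi))$ outside that signature.
\end{enumerate}
For (G1), the switches always sum to $1$, and all channels are plain as long as $\lambda_J\leqslant1$. Once $\lambda_J>1$, the switches are those of the target. A channel with a positive switch is then plain in both $O$ and $A_J$, and it contains no flag of $\chi_J$. For (G2), a channel has two or more positive flags only if $\lambda_{J'}(\xi)>2$ for one of its own tests $J'$. Its positive flags then form exactly the signature of $J'$. Signatures are distinct sets of the same size $h\geqslant2$, so $J'=J$.

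\medskip\noindent\textbf{The set $\Gamma$.}
Let $G_j(q)$ be the payoff of player $j$ in $G(q)$. For $z\in Q$ and $\rho\in[0,1/4]$, put
\[
g_j(z,\rho)=\min\{G_j(q)/m_j\mid q\in Q,\ \|q-z\|\leqslant\rho\}\in[0,1].
\]
This function is continuous, since the minimum is over a non-empty box that varies continuously. For a continuous function $\beta:K\to[0,1]$, let
\[
\Gamma(\beta)=\{(\xi,\ 1/4+\beta(\xi)/2)\mid\xi\in K\}\subseteq Q.
\]
Consider the following equation on $K$, where $j(J)$ is the player concerned by the payoff test $J$:
\begin{equation}\label{eq:fix}
\beta=\sum_{\text{payoff tests }J}\lambda_{J,1}\,\theta_J\,g_{j(J)}(z_J,\rho_J)
+\sum_{\text{membership tests }J}\lambda_{J,1}\,\dist\big(z_J,\Gamma(\beta)\big).
\end{equation}
The right side is continuous with values in $[0,1]$, because at most one term is non-zero at each point. It depends on $\beta$ only through $\Gamma(\beta)$, since $G$ was defined without reference to $\beta$. The Hausdorff distance between $\Gamma(\beta)$ and $\Gamma(\tilde\beta)$ is at most $\frac12\sup|\beta-\tilde\beta|$. The right side is therefore a contraction of the complete space of continuous functions from $K$ to $[0,1]$.

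Let $\beta$ be its fixed point, and put $\Gamma=\Gamma(\beta)$ and $V=G(\Gamma)$. At a point of $\Gamma$ we have $\tau=\beta(\xi)$. If moreover $\lambda_J(\xi)>2$ and $\pi_J(\xi)=(r,\sigma,z,\rho,\theta)$, then \eqref{eq:fix} gives
\begin{equation}\label{eq:tau}
\tau=\begin{cases}\dist(z,\Gamma)&\text{if $J$ is a membership test,}\\
\theta\,g_j(z,\rho)&\text{if $J$ is a payoff test for $j$.}\end{cases}
\end{equation}

\stmt{1}{$V\cong K$.}

The set $\Gamma$ is the graph of a continuous function on $K$, so $\Gamma\cong K$. By (G1), the point $q$ is recovered from $G(q)$ as $s^1u^1+s^2u^2+s^3u^3$. Hence $G$ is a homeomorphism onto its image.

\stmt{2}{$V$ is internally stable.}

Suppose that $x\in V$ exceeds $y=G(q)$, with $q\in\Gamma$, on a member of $\F$. All points of $V$ pay the same total to $C$, to each pair $\{a^+,a^-\}$, and to $\{(s^1)^+,(s^2)^+,(s^3)^+\}$. This rules out (W1), (W2) and (W3).

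In the remaining cases, $x$ exceeds $y$ at some player $(s^k)^-$. Then $s^k$ is positive in $y$, so channel $k$ of $y$ is plain at $q$. Every player $f^-$ of that channel already receives $1$, which rules out (W4).

The coalition is therefore of type (W5), for a test $J$ of channel $k$. The signature flags of $J$ are positive in $x$, so (G2) and \eqref{eq:tau} apply to $x$. Let $(r,\sigma,z,\rho,\theta)$ be its parameter. Each kind of test gives a contradiction.
\begin{itemize}
\item In the range test, $x$ pays $1/4$ to the body. But $y$ pays it at least $1/4$, since $q\in Q$.
\item In the equality test, $x$ and $y$ both pay a total of $1$ to the body.
\item In the membership test, exceeding $y$ on $B^k$ means that $\|q-z\|<\dist(z,\Gamma)/4$. But $q\in\Gamma$.
\item In the payoff test for $j$, exceeding $y$ on $B^k$ means that $\|q-z\|<\rho$. But then $y_j\geqslant m_jg_j(z,\rho)\geqslant m_j\theta g_j(z,\rho)=x_j$.
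\end{itemize}

\stmt{3}{$V$ is externally stable.}

For every job $J$ and parameter $\pi$, some $\xi\in Z_J$ has $\pi_J(\xi)=\pi$. The point of $V$ over this $\xi$ is the target of $J$ with its signature flags, if any, raised to $1$. I say that it is obtained by \emph{running $J$} with parameter $\pi$.

Let $y$ be an imputation that no point of $V$ dominates. I show that $y\in V$. The three worst-paid committee members form a triple $T$ with $y(T)\leqslant3M/4<m$. Fix $r^*\in R$ that exceeds $y$ on $T$. Jobs are run with $r=r^*$ unless another committee vector is named.

\clm{3.1}{The imputation $y$ is a configuration, and its switches sum to at least $1$.}

Suppose that $y_{a^+}+y_{a^-}<1$ for a variable $a$. Run the supply job for $a$, or the basic job if $a$ is a switch, so that $a$ takes a value strictly between $y_{a^+}$ and $1-y_{a^-}$. The result dominates $y$ through (W2). If $y(C)<m$, the basic job with a suitable $r$ dominates $y$ through (W1).

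Hence each of the $\nu$ pairs receives at least $1$, and the committee receives at least $m$. Since $M=m+\nu$, all these bounds are equalities, and $y$ is a configuration. If its switches summed to less than $1$, the basic job with a suitable $\sigma$ would dominate it through (W3).

\clm{3.2}{If $s^k$ is positive in $y$, then there is a point $q\in\Gamma$ such that channel $k$ of $y$ is plain at $q$, and $y_j=G_j(q)$ for every player $j$ outside channel $k$.}

Every flag $f$ of channel $k$ is zero in $y$. Otherwise, the supply job for $f$ with $\theta=0$ dominates $y$ through (W4). So any run of a test of channel $k$ exceeds $y$ at $(s^k)^-$ and at the plus players of its signature. It also exceeds $y$ on $T$, except possibly in a payoff test for a committee member. By (W5), apart from that exception, no such run exceeds $y$ on a body of its test.

The range test now shows that $u^k_i\geqslant1/4$ and $\ell^k_i\leqslant3/4$ in $y$, for all $i$. If $u^k_i\neq\ell^k_i$, the equality test with $\theta$ strictly between these values exceeds $y$ on a body. Hence $u^k=\ell^k=q$ for some $q\in Q$. If $q\notin\Gamma$, run the membership test with $z=q$. Since $\Gamma$ is closed, \eqref{eq:tau} gives $\tau>0$ for this run, so it exceeds $y$ on $B^k$. Therefore $q\in\Gamma$.

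Suppose that $y_j<G_j(q)$ for a player $j$ outside channel $k$. By continuity, there is $\rho\in(0,1/4]$ with $m_jg_j(q,\rho)>y_j$. Run the payoff test for $j$ with $z=q$ and this $\rho$. The result exceeds $y$ on $B^k$, and by \eqref{eq:tau} it pays $m_j\theta g_j(q,\rho)$ to $j$. If $j\notin C$, the choice $\theta=1$ gives a contradiction.

If $j\in C$, let $T'$ consist of $j$ and the two worst-paid other members. Since $y_j<m$,
\[
y(T')\leqslant y_j+\tfrac23(m-y_j)<m.
\]
So some $r'\in R$ with $r'_j\leqslant mg_j(q,\rho)$ exceeds $y$ on $T'$. Choose $\theta$ with $m\theta g_j(q,\rho)=r'_j$, and then choose $r$ so that the run has committee vector $r'$. This run dominates $y$ through (W5) with the triple $T'$, again a contradiction.

Hence $y_j\geqslant G_j(q)$ for all $j$ outside channel $k$. All configurations pay the same total to these players, so equality holds throughout.

\clm{3.3}{$y\in V$.}

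By Claim~3.1, some switch $s^k$ is positive in $y$. Take $q\in\Gamma$ from Claim~3.2.

Suppose that a second switch $s^{k'}$ is positive in $y$. Since $y$ and $G(q)$ agree on channel $k'$, (G1) shows that this channel of $y$ is plain at $q$. Claim~3.2 for $k'$ therefore yields the same point $q$, and it shows that $y$ and $G(q)$ agree on channel $k$ too.

Otherwise, the other two switches vanish in both $y$ and $G(q)$. Then $s^k=1$ in both, by Claim~3.1 and (G1), and channel $k$ is plain at $q$ in both. In either case $y=G(q)\in V$.
\end{proof}

\section{Classification}\label{sec:class}

Only finite spaces remain, and these are covered by the main simple solutions of \citet{vnm}.

\begin{theorem}\label{t:class}
For a topological space $K$, the following conditions are equivalent:
\begin{enumerate}
\item $K$ is homeomorphic to a stable set of some game;
\item $K$ is homeomorphic to a stable set of some constant-sum game with values in $\{0,1\}$;
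\item $K$ is homeomorphic to a non-empty compact subset of a Euclidean space, and $|K|\neq2$.
\end{enumerate}
Moreover, for each $d$, a single constant-sum simple game has stable sets homeomorphic to all infinite compact subsets of $\R^d$.
\end{theorem}

\begin{proof}
Condition~2 implies condition~1, which implies condition~3 by Lemma~\ref{l:nec}. A one-point space is the stable set of the one-player game with $v(N)=1$. The rest follows from three statements.

\stmt{1}{Every simple game extends to a constant-sum simple game that retains all its stable sets, padded with a zero.}

I use the fictitious player of \citet{vnm}. Given a proper family $\F$ on $N$, add a player $*$ and all coalitions $B\cup\{*\}$ such that $B\subseteq N$ meets every member of $\F$. The enlarged family is proper. For $S\subseteq N$, the coalition $(N\setminus S)\cup\{*\}$ wins the prize if and only if $S$ contains no member of $\F$. So the new game is constant-sum, and Lemma~\ref{l:ext} applies.

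\stmt{2}{For each $d$, one simple game realizes all infinite compact subsets of $\R^d$.}

Take the games of Theorems~\ref{t:count} and~\ref{t:uncount} with a common prize and a common committee, and with all other players distinct. The union of their families is proper, since every member contains a triple. Apart from $C$, which lies in both families, each member of one family contains a player absent from the other game. By Lemma~\ref{l:ext}, the stable sets of both games survive in the union.

\stmt{3}{For each $n\geqslant2$, some simple game has a stable set with $n+1$ points.}

Take players $0,1,\dots,n$, the prize $n$, and the generating coalitions $\{1,\dots,n\}$ and $\{0,i\}$ for $i\geqslant1$. Give player $0$ the nominal payoff $n-1$ and every other player the nominal payoff $1$. Let $V$ consist of the $n+1$ imputations that give nominal payoffs to one generating coalition and zero to everyone else.

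Any two generating coalitions intersect, so $V$ is internally stable. For any imputation $y$, either the players who receive at least their nominal payoffs or the remaining players contain a generating coalition. In the first case $y\in V$, and in the second case a point of $V$ dominates $y$.
\end{proof}

\begin{corollary}
The cardinalities of stable sets are exactly $1$, the integers $n\geqslant3$, $\aleph_0$ and $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
An uncountable compact subset of a Euclidean space contains a Cantor set, and so has cardinality $2^{\aleph_0}$. Now apply Theorem~\ref{t:class}.
\end{proof}

\section{Conclusion}\label{sec:con}

A stable set is a non-empty compact subset of a Euclidean space, and it cannot consist of two points. No other topological property holds for all stable sets, even in constant-sum simple games. Further regularity has to come from assumptions on the game or from a refinement of the solution.

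The theorems do not say that the prescribed stable set is the only one, nor that every constant-sum game has a stable set. I have also made no attempt to minimize the number of players, and I do not know how few suffice for a countably infinite stable set. Two examples show the sizes that Theorem~\ref{t:uncount} gives.

\begin{example}[The Cantor set]
For $d=1$ we have $h=4$, and the game has $82$ players. One of its stable sets is a Cantor set. This standard of behavior has no isolated division, and yet no two of its divisions are joined by a bargaining curve within it.
\end{example}

\begin{example}[Plane continua]
For $d=2$ we again have $h=4$, and the game has $94$ players. This one voting rule has stable sets homeomorphic to the circle, to the Sierpi\'nski carpet, and to every other compact connected subset of the plane with more than one point.
\end{example}

\begin{thebibliography}{99}

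\bibitem[Datta(2003)]{datta}
Datta, R. S. (2003). Universality of Nash equilibria. \emph{Mathematics of Operations Research}, 28, 424--432.

\bibitem[Gillies(1959)]{gillies}
Gillies, D. B. (1959). Solutions to general non-zero-sum games. In \emph{Contributions to the Theory of Games IV}, Annals of Mathematics Studies 40, 47--85. Princeton University Press.

\bibitem[Kechris(1995)]{kechris}
Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Levy(2016)]{levy}
Levy, Y. J. (2016). Projections and functions of Nash equilibria. \emph{International Journal of Game Theory}, 45, 435--459.

\bibitem[Lucas(1969a)]{lucas69a}
Lucas, W. F. (1969a). The proof that a game may not have a solution. \emph{Transactions of the American Mathematical Society}, 137, 219--229.

\bibitem[Lucas(1969b)]{lucas69b}
Lucas, W. F. (1969b). Games with unique solutions that are nonconvex. \emph{Pacific Journal of Mathematics}, 28, 599--602.

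\bibitem[Lucas(1971)]{lucas71}
Lucas, W. F. (1971). Some recent developments in $n$-person game theory. \emph{SIAM Review}, 13, 491--523.

\bibitem[Lucas(1992)]{lucas92}
Lucas, W. F. (1992). Von Neumann--Morgenstern stable sets. In \emph{Handbook of Game Theory with Economic Applications}, vol.~1, 543--590. North-Holland.

\bibitem[Lucas and Rabie(1982)]{lucasrabie}
Lucas, W. F., and Rabie, M. (1982). Games with no solutions and empty cores. \emph{Mathematics of Operations Research}, 7, 491--500.

\bibitem[Owen(1966)]{owen}
Owen, G. (1966). Discriminatory solutions of $n$-person games. \emph{Proceedings of the American Mathematical Society}, 17(3).

\bibitem[Shapley(1959)]{shapley}
Shapley, L. S. (1959). A solution containing an arbitrary closed component. In \emph{Contributions to the Theory of Games IV}, Annals of Mathematics Studies 40, 87--93. Princeton University Press. Also RAND RM-1005 and P-888.

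\bibitem[Vigeral and Viossat(2016)]{vigeral}
Vigeral, G., and Viossat, Y. (2016). Semi-algebraic sets and equilibria of binary games. \emph{Operations Research Letters}, 44, 19--24.

\bibitem[von Neumann and Morgenstern(1944)]{vnm}
von Neumann, J., and Morgenstern, O. (1944). \emph{Theory of Games and Economic Behavior}. Princeton University Press.

\end{thebibliography}

\end{document}
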